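# Emergence of complexity in opinion propagation with arbitrary speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reaction-diffusion model of Ducasse and Tréton, in which opinions of increasing complexity are acquired one after the other. Their description of the long-time behavior assumes that the intrinsic speeds of the opinions are strictly decreasing. We make no assumption on these speeds.

We prove that their description is valid if and only if the speeds are non-increasing, and we then locate every front. The delay is logarithmic for an opinion slower than its predecessor, and of order $t^{1/3}$, with an explicit constant, for equal speeds. At the first increase of the speeds, two fronts lock together and fewer individuals are converted than predicted. For arbitrary parameters, we bound the speeds and the final sizes, and we obtain optimal bounds on the maximal complexity. Its growth with the size of the population can drop from almost exponential to linear.

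**Key words:** reaction-diffusion systems, SIR models, spreading speed, locked fronts, logarithmic delay, propagation of opinions.

**MSC2020:** 35K57, 35K40, 35B40, 91D25.

## 1 Introduction

### 1.1 Motivation: when an opinion is faster than its prerequisite

Epidemic models in the tradition of Kermack and McKendrick [12] are often used to describe the transmission of ideas. Ducasse and Tréton [4] proposed a spatial model of this kind in which opinion $n$ can only be adopted by those who hold opinion $n-1$. They computed the highest opinion that invades the space, assuming that each opinion is strictly slower than the previous one.

Under this assumption the fronts separate, and each opinion enters a population that is already at rest. The assumption fails as soon as the promoters of one opinion are mobile enough. We address the following question:

**What does the population achieve when the fronts can catch up with each other?**

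### 1.2 The model we consider

Let $S_n$ and $I_n$ be the densities of quiet and excited holders of opinion $n$. For $t>0$, $x\in\mathbb R$ and $n\ge1$, they solve

$$
\begin{cases}
\partial_tS_0=-\alpha_1S_0I_1,\\
\partial_tI_n=d_n\partial_{xx}I_n+\alpha_nS_{n-1}I_n-\mu_nI_n,\\
\partial_tS_n=-\alpha_{n+1}S_nI_{n+1}+\mu_nI_n,
\end{cases}\tag{1.1}
$$

with $d_n,\alpha_n,\mu_n>0$. Initially $S_0\equiv S_0^\star>0$, while $S_n\equiv0$ and $I_n=I_n^0$ for $n\geq1$. Each $I_n^0$ is continuous, non-negative, non-zero and compactly supported. Once $I_{n-1}$ is known, the pair $(S_{n-1},I_n)$ solves a closed problem, so the solution is built level by level. We set

$$\lambda_n=\frac{\alpha_n}{\mu_n},\qquad R_n(t,x)=\mu_n\int_0^tI_n(s,x)\,ds,\qquad R_n^\infty(x)=\lim_{t\to\infty}R_n(t,x).$$

### 1.3 Background: the case of decreasing speeds

The following sequences are those of [4]. As long as $\lambda_nS_{n-1}^\star>1$, let $S_n^\star$ be the positive root of $S_n^\star=S_{n-1}^\star(1-e^{-\lambda_nS_n^\star})$, and put

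$$r_n=\alpha_nS_{n-1}^\star-\mu_n,\qquad c_n=2\sqrt{d_nr_n},\qquad \nu_n=\frac{c_n}{2d_n}.$$

Let $N^\star\le\infty$ be the last index so obtained. Set $S_n^\star=0$ for $n>N^\star$, $S_n^\dagger=S_n^\star-S_{n+1}^\star$, $c_0=\infty$ and $c_{N^\star+1}=0$. The main result [4, Theorem 2.4] says that, **if $(c_n)_{1\le n\le N^\star}$ is strictly decreasing**, then for all $\varepsilon>0$, as $t,\delta\to\infty$:

- **(i)** $\sup_{|x|>(c_n+\varepsilon)t}S_n\to0$ for $1\le n\le N^\star$;
- **(ii)** $\sup_{(c_{n+1}+\varepsilon)t<|x|<(c_n-\varepsilon)t}|S_n-S_n^\star|\to0$ for $0\le n\le N^\star$;
- **(iii)** $\sup_{\delta<|x|<(c_{n+1}-\varepsilon)t}|S_n-S_n^\dagger|\to0$ for $0\le n<N^\star$;
- **(iv)** $\sup_{s>0,\,|x|>\delta}S_n(s,x)\to0$ for $n>N^\star$.

We know of no result on (1.1) without this assumption. Three lines of work are related to ours.

- *Locked fronts* appear in two-stage invasions [9] and in shifting environments [1]. For prey-predator systems, Ducrot, Giletti and Matano [5] show that a fast predator stays within $o(t)$ of its prey.
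- *The logarithmic delay* of KPP fronts is due to Bramson [2], and we adapt the method of [8]. Lam and Wu [14] treat shifting environments. The scalar analogue of our equal-speed case belongs to a range they list as open [14, Table 2].
- *Corrections of order $t^{1/3}$*, governed by a Dirichlet eigenvalue, are known for branching processes with a barrier [7, 10, 16] and for time-inhomogeneous KPP equations [15]. We borrow this mechanism.

## 2 Notations and main results

We start with a heuristic. If $c_n<c_{n-1}$, front $n$ does not feel front $n-1$. If $c_n=c_{n-1}$, its leading edge is trapped in the strip between the two fronts. A strip of width $w$ lowers the growth rate by $d_n\pi^2/w^2$, so the delay $D$ of front $n$ should obey $\nu_nD'=d_n\pi^2/w^2$. This makes $D$ and $w$ of order $t^{1/3}$. If $c_n>c_{n-1}$, the wave $I_n$ passes while $S_{n-1}$ is still being produced, and it misses those who arrive late.

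**Definition 2.1 (First inversion and lower sequences).** Let $m$ be the first $n\in[2,N^\star]$ with $c_n>c_{n-1}$, and $m=\infty$ if there is none. An opinion $1\le n\le N^\star$ with $n<m$ is *free* if $c_n<c_{n-1}$, and *tied* if $c_n=c_{n-1}$. We set $a_n=0$ if $n$ is free. If $n$ is tied, $a_n$ is the unique solution of

$$a_n(a_n-a_{n-1})^2=\frac{3\pi^2d_n}{\nu_n},\qquad a_n>a_{n-1}.$$

Let $\underline S_n=S_n^\star$ for $n<m$, and $\underline S_n=\underline S_{n-1}-1/\lambda_n$ for $n\ge m$. Finally, let $N_\star=\sup\{n:\underline S_n>0\}$ and $\underline c_n=2\sqrt{d_n(\alpha_n\underline S_{n-1}-\mu_n)}$ for $1\le n\le N_\star$.

By concavity, $S_n^\star\ge S_{n-1}^\star-1/\lambda_n$. Hence $\underline S_n\le S_n^\star$ and $\min(m,N^\star)\le N_\star\le N^\star$.

We state everything for $x\to+\infty$. The same holds for $x\to-\infty$.

**Definition 2.2 (Arrival time).** A function $\tau$ is an *arrival time* of opinion $n$ if

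$$\liminf_{x\to\infty}I_n(\tau(x),x)>0\qquad\text{and}\qquad\lim_{L\to\infty}\limsup_{x\to\infty}R_n(\tau(x)-L,x)=0.\tag{2.1}$$

Opinion $n$ *spreads* if it has an arrival time. It is *confined* if $R_n^\infty(x)\to0$.

Arrival times are unique up to $O(1)$ (Lemma 3.3). Moreover, $S_n/R_n$ lies between two positive constants, by (3.2) and Lemma 3.1. These notions therefore describe $S_n$ as well.

**Theorem 2.3 (Long-term behavior for arbitrary parameters).**

**1. Before the first inversion.** Every free or tied opinion $n$ spreads, with an arrival time

$$
\tau_n(x)=\begin{cases}\dfrac x{c_n}+\dfrac3{4r_n}\ln x&\text{if $n$ is free},\\[3mm]
\dfrac x{c_n}+\dfrac{a_n+o(1)}{c_n}\Big(\dfrac x{c_n}\Big)^{1/3}&\text{if $n$ is tied}.\end{cases}\tag{2.2}
$$

There are $C,\kappa>0$ such that, for $x$ large and $t\ge\tau_n(x)$,

$$|R_n-S_n^\star|+|S_{n-1}-S_{n-1}^\dagger|\le C\big(e^{-\kappa(t-\tau_n(x))}+e^{-\kappa x^{1/3}}\big).\tag{2.3}$$

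**2. At the first inversion.** If $m<\infty$, opinion $m$ spreads, and

$$\tau_m-\tau_{m-1}=o(x^{1/3}),\qquad\limsup_{X\to\infty}\frac1X\int_0^XR_m^\infty<S_m^\star.$$

If $m-1$ is free, then $\tau_m-\tau_{m-1}=O(1)$ and $\limsup_{x\to\infty}R_m^\infty<S_m^\star$.

**3. All opinions.** Every opinion $1\le n\le N_\star$ spreads, with

$$\min_{k\le n}\underline c_k\le\liminf_{x\to\infty}\frac x{\tau_n(x)}\le\limsup_{x\to\infty}\frac x{\tau_n(x)}\le\min_{k\le n}c_k,\qquad\liminf_{X\to\infty}\frac1X\int_0^XR_n^\infty\ge\underline S_n.$$

For all $n\geq1$, $\limsup_{x\to\infty}R_n^\infty\le S_n^\star$. In particular, every opinion $n>N^\star$ is confined.

**Corollary 2.4.** Properties (i)–(iv) hold if and only if $(c_n)_{1\le n\le N^\star}$ is non-increasing.

Let us comment on these statements.

- Part 1 is new even under the assumption of [4]. It locates the fronts up to $O(1)$ instead of $o(t)$.
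- A tied front is at $c_nt-(a_n+o(1))t^{1/3}$. The plateau $S_{n-1}\approx S_{n-1}^\star$ survives ahead of it, on a width of order $t^{1/3}$.
- The two bounds on the speed coincide for $n\le m$. They also coincide whenever $\underline c_k\ge c_{m-1}$ for $m\le k\le n$.
- We do not prove that $R_m^\infty$ has a limit at infinity. For $n>m$, part 3 gives in general only bounds.

The number $N^\star$ depends only on $S_0^\star$ and $(\lambda_n)$. Our second theorem gives the best bounds on the complexity in terms of these data.

**Theorem 2.5 (Optimal bounds on the maximal complexity).** Fix the initial data and $(\lambda_n)$, with $\lambda_1S_0^\star>1$. Let

$$S_n^\flat=S_1^\star-\sum_{k=2}^n\frac1{\lambda_k},\qquad N^\flat=\sup\{n\geq1:S_n^\flat>0\}.$$

1. For every choice of $(d_n,\mu_n)$, the opinions $n\le N^\flat$ spread and the opinions $n>N^\star$ are confined.
2. For some choice, all opinions $n\le N^\star$ spread.
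3. If $N^\flat<\infty$ and $S^\flat_{N^\flat+1}\ne0$, then for some choice all opinions $n>N^\flat$ are confined.

Suppose that $\lambda_n\equiv\lambda$, and let $\mathcal R_0=\lambda S_0^\star\to\infty$. Then $N^\star\sim e^{\mathcal R_0}/\mathcal R_0$ by [4, Theorem 2.5], whereas $N^\flat=\lceil\lambda S_1^\star\rceil\sim\mathcal R_0$. With the same reproduction numbers, the complexity can thus be almost exponential or only linear in the size of the population.

## 3 Proof of Theorem 2.3

Section 3.1 gathers the basic estimates. Section 3.2 shows how an opinion propagates behind an arbitrary front. There we use an inequality on $\ln I_n$, since the system has no comparison principle. Section 3.3 treats free and tied opinions, and Section 3.4 concludes.

We fix $n\ge1$ and drop it from $d,\alpha,\mu,\lambda,r,c,\nu,I,R,I^0$. We write

$$G=R_{n-1},\quad S=S_{n-1},\quad W=G-S,\quad V=\alpha S-\mu,\quad P=S_{n-1}^\star,\quad Q=S_n^\star.$$

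By convention, $R_0=S_0^\star$ for $t\ge0$, and all $R_k$ vanish for $t<0$. The positive constants $C,\kappa$ may change from line to line.

### 3.1 Basic results on the auxiliary functions $R_n$

The following identities come essentially from [4]. Solving $S_t=G_t-\lambda SR_t$ at fixed $x$ gives

$$S(t)=\int_{[0,t]}e^{-\lambda(R(t)-R(s))}\,dG(s),\tag{3.1}$$

where $dG$ is an atom at $0$ if $n=1$. Hence, for $0\le s\le t$,

$$G(s)\big(1-e^{-\lambda(R(t)-R(s))}\big)\le W(t)\le G(t)\big(1-e^{-\lambda R(t)}\big).\tag{3.2}$$

Since $W_t=\alpha SI$, integrating the equation for $I$ in time yields

$$R_t=\mu I=dR_{xx}+\mu(W-R+I^0),\quad\text{that is,}\quad R=K*(W+I^0-I).\tag{3.3}$$

Here $K(x)=\frac12\sqrt{\mu/d}\,e^{-\sqrt{\mu/d}\,|x|}$ has integral one.

**Lemma 3.1 (Bounds and Harnack inequalities).** Let $H\geq2$.

(a) We have $R\le\|G\|_\infty+\|I^0\|_\infty$, the function $I$ is bounded, and $R$ is Lipschitz. For $t\ge1/\mu$, $I\le C\|R\|_\infty$, where $C$ depends only on an upper bound for $\lambda\|G\|_\infty$.

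(b) $I(t,x)\le C_HI(t+h,y)$ for $t\ge1$, $1\le h\le H$ and $|x-y|\le H$.

(c) For each $\eta>0$ there is $\eta'>0$ such that, if $t\ge H+1$ and $I(t,x)\ge\eta$, then $I\ge\eta'$ on $[t-H,t+H]\times[x-H,x+H]$.

**Proof.** By induction, $G$ is bounded. So $|V|\le A$ for some $A$, and (3.3) gives the bound on $R$. If $\Gamma_h$ is the heat kernel of $d\partial_{xx}$, then

$$e^{-\mu h}\,\Gamma_h*I(s)\le I(s+h)\le e^{Ah}\,\Gamma_h*I(s).\tag{3.4}$$

Take $s=t-1$. Since $\Gamma_1(x-\cdot)\le C_H\Gamma_{h+1}(y-\cdot)$, we get (b). Integrating (b) in $h$ gives

$$I(t,x)\le C\big(R(t+2,x)-R(t+1,x)\big).\tag{3.5}$$

Thus $I$ is bounded, and so are $R_t$ and $R_{xx}$. The dependence of the constant in (a) follows by rescaling to $d=\mu=1$.

For (c), take $s=t-H-1$. As $I$ is bounded, the upper bound in (3.4) forces $I(s)$ to have a definite mass within a bounded distance of $x$. The lower bound in (3.4) concludes. ∎

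By (3.4), $I$ and $R$ decay in $x$ faster than any exponential on bounded time intervals. By (3.5), $I\to0$ pointwise as $t\to\infty$, so that

$$R^\infty=K*(W^\infty+I^0).\tag{3.6}$$

For $n\le N^\star$, let $f(u)=\mu\big(P(1-e^{-\lambda u})-u\big)$. This function is concave, it vanishes at $0$ and $Q$, and $f'(0)=r$. We also set

$$z=x-ct+b\ln t,\qquad b=\frac3{2\nu}.$$

We use one external result. If $u_t=du_{xx}+f(u)$ and $u(0)=Q\mathbf 1_{x<1}$, then

$$\inf_{t\ge0}u(t,ct/2)>0,\qquad u\le C(1+z_+)e^{-\nu z}\quad\text{for }t\ge1.\tag{3.7}$$

Indeed, the level $Q/2$ of $u$ is at $z=O(1)$ [2, 8]. Ahead of this point, $u$ lies below the critical traveling wave with the same level point [13].

**Lemma 3.2 (Upper bounds).**

(a) If $\lambda\limsup_{x\to\infty}G^\infty\le1$, opinion $n$ is confined.

(b) Let $n\le N^\star$ and $\Delta=S^\infty-G^\infty e^{-\lambda R^\infty}$. Then $\Delta\geq0$ and, for some positive kernel $\tilde K$ of integral one,
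$$R^\infty\le Q+Ce^{-\kappa|x|}-\kappa\,\tilde K*\Delta.$$

(c) If $n\le N^\star$, then $R\le C(1+z_+)e^{-\nu z}$ for $t\ge1$.

**Proof.** (a) By (3.2) and (3.6), $\rho=\limsup R^\infty$ satisfies $\lambda\rho\le1-e^{-\lambda\rho}$. Hence $\rho=0$.

(b) The sign of $\Delta$ follows from (3.2). By induction, $G\le P+Ce^{-\kappa|x|}$. With $\gamma_0=-f'(Q)>0$, concavity gives $f(u)\le-\gamma_0(u-Q)$. So (3.6) implies

$$(\gamma_0-d\partial_{xx})(R^\infty-Q)\le Ce^{-\kappa|x|}-\mu\Delta,$$

and we invert the operator.

(c) Let $x_0>0$ lie to the right of the support of $I^0$. In $\{x>x_0+ct/2\}$ we have $R_t\le dR_{xx}+f(R)+Ce^{-\kappa t}R$. By concavity,

$$A\exp\Big(\int_0^tCe^{-\kappa s}ds\Big)\,u(t,x-x_0)$$

is a supersolution for $A\ge1$. By (3.7), it dominates $R$ on the parabolic boundary for $A$ large. Outside this region, $z$ is bounded above and the claim is trivial. ∎

**Lemma 3.3 (Arrival times).** Let $\tau$ be an arrival time. For each $H$ there is $\kappa_H>0$ such that, for $x$ large,

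$$I,R\ge\kappa_H\quad\text{on }[\tau(x)-H,\tau(x)+H]\times[x-H,x+H].$$

The arrival times are exactly the functions $\tau+O(1)$, and one of them is Lipschitz.

**Proof.** The spatial decay of $I$ forces $\tau\to\infty$. Lemma 3.1(c) gives the bound on $I$, and integrating in time gives the bound on $R$. It follows that bounded perturbations of $\tau$ satisfy (2.1).

Let $\tau'$ be any arrival time and $|x-y|\le1$. Since $R(\tau(x),y)\ge\kappa$, the second condition in (2.1) gives $\tau'(y)\le\tau(x)+C$. This proves uniqueness up to $O(1)$. With $\tau'=\tau$, it shows that the affine interpolation of $\tau$ at the integers is a Lipschitz arrival time. ∎

From now on, arrival times are Lipschitz, and $\tau_0\equiv0$.

### 3.2 Propagation behind an arbitrary front

Fix a smooth $\psi\geq0$, supported in $[-1,1]$ and positive on $(-1,1)$, with $\int\psi^2=1$. For $\ell>0$, set

$$\langle u\rangle(t,x)=\int\psi(\xi)^2u(t,x+\ell\xi)\,d\xi,\qquad E=\langle\ln I\rangle.$$

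Observe that $E$ is bounded above. The next computation is the classical one behind the Donsker–Varadhan formula [3].

**Lemma 3.4 (Logarithmic inequality).** For $\bar c\in\mathbb R$ and $t>0$,

$$(\partial_t+\bar c\,\partial_x)E\ge\alpha\langle S\rangle-\mu-\frac{\bar c^2}{4d}-\frac{d\|\psi'\|_2^2}{\ell^2}.\tag{3.8}$$

Moreover, with $C_\psi$ depending only on $\psi$,

$$\langle S\rangle\ge\langle G\rangle-\lambda\|G\|_\infty\langle R\rangle,\qquad\big|\langle S\rangle-\langle G-R-I+I^0\rangle\big|\le\frac{C_\psi d\,\|R\|_\infty}{\mu\ell^2}.\tag{3.9}$$

**Proof.** The function $w=\ln I$ solves $w_t=dw_{xx}+dw_x^2+V$. With $\varphi=\ell^{-1/2}\psi((\cdot-x)/\ell)$,

$$\int\varphi^2(dw_{xx}+dw_x^2+\bar cw_x)=\int\big[d(\varphi w_x)^2+(\bar c\varphi-2d\varphi')\varphi w_x\big]\ge-\frac1{4d}\int(\bar c\varphi-2d\varphi')^2.$$

This gives (3.8). The estimates (3.9) follow from (3.2), and from (3.3) integrated twice by parts. ∎

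We define the *height* of a spreading opinion by

$$p_n=\liminf_{\ell\to\infty}\ \lim_{L\to\infty}\ \liminf_{x\to\infty}\ \langle R_n\rangle(\tau_n(x)+L,x),\qquad p_0=S_0^\star.$$

**Proposition 3.5 (Pursuit of a front).** Assume that $n=1$ or that opinion $n-1$ spreads. Write $\sigma=\tau_{n-1}$, and assume $\lambda p_{n-1}>1$. Then opinion $n$ spreads, and its arrival time $\tau$ has the following properties for large $x$.

(a) $\tau\ge\sigma-C$.

(b) There is $\gamma>0$ such that $I(t,x)\le Ce^{-\gamma(\tau(x)-t)}$ for $t\ge\max(1,\sigma(x))$.

(c) $p_n\ge p_{n-1}-1/\lambda$.

(d) If $0<\bar c<2\sqrt{d(\alpha p_{n-1}-\mu)}$, there are $x_0$ and $C$ such that
$$\tau(y)\le C+\max_{x_0\le x\le y}\Big\{\sigma(x)+\frac{y-x}{\bar c}\Big\}\qquad\text{for all }y\ge x_0.$$

**Proof.** Let $\bar c$ be as in (d). By Lemma 3.4 and the definition of $p_{n-1}$, there are $\ell,L_0\ge1$ and $x_0,\eta,\gamma>0$ such that

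$$x\ge x_0,\quad t\ge\sigma(x)+L_0,\quad\langle R\rangle(t,x)\le\eta\quad\Longrightarrow\quad E_t\ge\gamma\ \text{ and }\ E_t+\bar cE_x\ge\gamma.\tag{3.10}$$

Next, $R\le K*(G+I^0)$ and $\sigma$ is Lipschitz. So (2.1) for opinion $n-1$ gives

$$\lim_{L\to\infty}\limsup_{x\to\infty}\sup_{|y-x|\le\ell}R(\sigma(x)-L,y)=0.\tag{3.11}$$

This is trivial if $n=1$.

• *Step 1. Construction of $\tau$.* Fix one value of $\bar c$. Let $\tau(x)$ be the first time $t\ge\sigma(x)+L_0$ at which $\langle R\rangle(t,x)\ge\eta$. It is finite by (3.10), because $E$ is bounded above, and it satisfies (a). Again by (3.10),

$$E(t,x)\le C-\gamma(\tau(x)-t)\qquad\text{for }\sigma(x)+L_0\le t\le\tau(x).$$

Fix $L_1\ge0$, and let $s\ge\max(1,\sigma(x)-L_1)$ and $|y-x|\le\ell$. If $s\le\tau(x)-1$, put $t=\max(s+1,\sigma(x)+L_0)$. Averaging the logarithm of Lemma 3.1(b) gives $I(s,y)\le C_{L_1}e^{E(t,x)}$. Hence

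$$I(s,y)\le C_{L_1}e^{-\gamma(\tau(x)-s)}.$$

This also holds for $s>\tau(x)-1$, since $I$ is bounded, and (b) follows. Integrating in $s$, we get

$$R(\tau(x)-L,y)\le R(1,y)+R(\sigma(x)-L_1,y)+C_{L_1}e^{-\gamma L}.$$

Let $x$, then $L$, then $L_1$ tend to infinity. By (3.11), we obtain the second condition in (2.1), uniformly for $|y-x|\le\ell$.

In particular, $\langle R\rangle(\tau(x)-L,x)\le\eta/2$ for some $L$ and all large $x$. Therefore $I\ge\eta/(2\mu L)$ at some point of $[\tau(x)-L,\tau(x)]\times[x-\ell,x+\ell]$. Lemma 3.1(c) gives the first condition in (2.1). We now replace $\tau$ by a Lipschitz arrival time.

• *Step 2. Proof of (c).* Take any $\ell$ and $0<L<L'$. Integrate (3.8), with $\bar c=0$, over $[\tau(x)+L,\tau(x)+L']$, and use the second estimate in (3.9). We have $\int\langle I\rangle\,dt\le C$, and $E(\tau(x)+L,x)\ge-C_{L,\ell}$ by Lemma 3.3. As $G$ and $R$ are non-decreasing in time,

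$$\langle R\rangle(\tau(x)+L',x)\ge\langle G\rangle(\tau(x)+L,x)-\frac1\lambda-\frac C{\ell^2}-\frac{C_{L,\ell}}{L'-L}.$$

We use (a), and let $x$, $L'$, $L$ and $\ell$ tend to infinity in this order.

• *Step 3. Proof of (d).* Take the constants of (3.10) for the given $\bar c$. By (2.1) and Lemma 3.3, we can choose $L_1$ and enlarge $x_0$ so that

$$\langle R\rangle(\tau(x)-L_1,x)\le\eta,\qquad E(\tau(x)-L_1,x)\ge-C\qquad\text{for }x\ge x_0.$$

Fix $y>x_0$ and consider the line

$$\theta(x)=\frac x{\bar c}+L_0+\max_{x_0\le x'\le y}\Big(\sigma(x')-\frac{x'}{\bar c}\Big).$$

It satisfies $\theta\geq\sigma+L_0$ on $[x_0,y]$. We must show that $\tau(y)\le\theta(y)+C$, so we may assume $\theta(y)<\tau(y)-L_1$.

Let $(x_1,y]\subset(x_0,y]$ be the largest interval on which $\theta<\tau-L_1$. Either $\theta(x_1)=\tau(x_1)-L_1$, or $x_1=x_0$ and $1\le\theta(x_0)\le\tau(x_0)$. In both cases,

$$E(\theta(x_1),x_1)\ge-C,\qquad\tau(x_1)\le\theta(x_1)+C,$$

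with $C$ independent of $y$. By (3.10), $\frac d{dx}E(\theta(x),x)\ge\gamma/\bar c$ on $(x_1,y]$. Since $E$ is bounded above, $y-x_1\le C$. Thus $\tau(y)\le\tau(x_1)+C\le\theta(y)+C$. ∎

### 3.3 Propagation of free and tied opinions

We prove part 1 of Theorem 2.3 by induction. Let $n$ be free or tied. If $n\ge2$, assume (2.2) and (2.3) at rank $n-1$. Then $p_{n-1}=P$, so Proposition 3.5 provides an arrival time $\tau$. We keep the notation $\sigma=\tau_{n-1}$.

With $y=x-ct$, the function $v=e^{\nu y}I$ solves, in the variables $(t,y)$,

$$v_t=dv_{yy}+(V-r)v,\qquad V-r\ge\alpha(G-P)-CR.\tag{3.12}$$

**Lemma 3.6 (Free fronts).** If $n$ is free, then $\tau(x)=x/c+\frac3{4r}\ln x+O(1)$.

**Proof.** Note that $b/c=3/(4r)$. Since $R(\tau(x),x)\ge\kappa$, Lemma 3.2(c) gives the lower bound on $\tau$.

For the upper bound, take $\beta>0$ with $c+\beta<c_{n-1}$. In the cone $ct/2\le x\le(c+\beta)t$, the induction hypothesis gives $G\ge P-t^{-2}$ for large $t$. With Lemma 3.2(c), we find in this cone

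$$V-r\ge-Ct^{-2}-C_1e^{-3\nu z/4}\qquad\text{for }z\ge0.\tag{3.13}$$

• *Step 1. The leading edge.* On $0\le y\le\beta t$, we have $z\ge b\ln t$, so $V-r\ge-Ct^{-9/8}$. The function

$$\Theta(t,y)=t^{-1/2}\exp\Big(-\frac{y^2}{4dt}+\frac{d\pi^2}{\beta^2t}\Big)\sin\frac{\pi y}{\beta t}$$

solves $\Theta_t=d\Theta_{yy}$ and vanishes at $y=0$ and $y=\beta t$. Since $t^{-9/8}$ is integrable, comparison gives $v\ge\kappa\Theta$ for large $t$. Hence $w=e^{\nu z}I=t^{3/2}v$ satisfies $w\ge\kappa\sqrt t$ on the curve $z=\sqrt t$.

• *Step 2. Back to the front.* In the variables $(t,z)$, for $0\le z\le\sqrt t$ and $t$ large, (3.13) yields

$$w_t=dw_{zz}-\frac btw_z+\Big(\frac3{2t}+V-r\Big)w\ge dw_{zz}-\frac btw_z+\Big(\frac1t-C_1e^{-3\nu z/4}\Big)w.$$

For $\zeta=z-B\ge0$, let $\phi=\zeta-\nu^{-1}(1-e^{-\nu\zeta/2})$. Then

$$\zeta/2\le\phi\le\zeta,\qquad\phi'\le1,\qquad\phi''=\tfrac\nu4e^{-\nu\zeta/2}.$$

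For $B$ large, $C_1e^{-3\nu z/4}\phi\le\frac d2\phi''$. Moreover, $\frac d2\phi''+(\phi-b\phi')/t\ge0$. This holds for $\zeta\ge2b$ because $\phi\ge b$, and for $\zeta\le2b$ once $t$ is large.

So $\phi$ is a stationary subsolution that vanishes at $z=B$. By Step 1 and comparison, $w\ge\kappa\phi$ on $B\le z\le\sqrt t$ for large $t$. Thus $I\ge\kappa$ on the curve $z=B+1$, and Proposition 3.5(b) gives the upper bound on $\tau$. ∎

**Lemma 3.7 (Tied fronts).** If $n$ is tied, then $\tau$ satisfies (2.2). Moreover, for each $a\in(a_{n-1},a_n)$ and all large $t$,

$$R\le Ce^{-\nu(x-ct+at^{1/3})}.\tag{3.14}$$

**Proof.** Write $a'=a_{n-1}$ and $\xi=y/t^{1/3}$, and let $\delta>0$. By the induction hypothesis and (2.1), for large $t$,

$$G\le P/2\quad\text{if }\xi\ge-a'+\delta,\qquad G\ge P-t^{-2}\quad\text{if }-a_n\le\xi\le-a'-\delta.\tag{3.15}$$

Our barriers have the form $F=e^{-\nu at^{1/3}}\phi(\xi)$, for which

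$$F_t-dF_{yy}=t^{-2/3}\Big[-\frac{\nu a}3-d\frac{\phi''}\phi-\frac{\xi\phi'}{3t^{1/3}\phi}\Big]F.\tag{3.16}$$

• *Step 1. Upper barrier.* Let $a\in(a',a_n)$, so that $\nu a/3<d\pi^2/(a-a')^2$. Choose $\omega$ and $\delta$ with

$$d\omega^2>\nu a/3,\qquad\omega(a-a'+\delta)<\pi.$$

There is a positive $\phi\in C^2([-a,\infty))$, constant for large $\xi$, with $\phi''=-\omega^2\phi$ on $[-a,-a'+\delta]$.

By (3.2) and (3.3), $\tilde v=e^{\nu y}R$ satisfies $\tilde v_t\le d\tilde v_{yy}+\alpha(G-P)\tilde v$ in $\{\xi>-a\}$ for large $t$. We check that $F$ is a supersolution for large $t$.

- For $\xi\le-a'+\delta$, the bracket in (3.16) is at least $\kappa$, while $G-P\le Ce^{-\kappa t}$ by Lemma 3.2(b).
- For $\xi\ge-a'+\delta$, the bracket is bounded, while $G-P\le-P/2$.

On $\xi=-a$, we have $\tilde v\le CF$ because $R$ is bounded. Also, $\tilde v$ is bounded on bounded time intervals. Comparison gives (3.14) for $\xi\ge-a$, and (3.14) is trivial elsewhere. Evaluating it at $t=\tau(x)$ and letting $a\to a_n$ gives the lower bound in (2.2).

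• *Step 2. Lower barrier.* Let $\delta$ be small, $J=[-a_n+\delta,-a'-\delta]$ and $\omega=\pi/|J|$. For $\xi\in J$ and $t$ large, (3.14) with $a=a_n-\delta/2$ gives $R\le t^{-2}$. With (3.12) and (3.15), we get $V-r\ge-Ct^{-2}$ there. Take

$$\phi=\sin^{1+\delta}\vartheta,\qquad\vartheta=\omega(\xi+a_n-\delta),\qquad a=a(\delta)=\frac{3d(1+2\delta)\omega^2}\nu.$$

The bracket in (3.16) equals

$$-d\delta\omega^2-d\delta(1+\delta)\omega^2\cot^2\vartheta-\frac{(1+\delta)\omega\,\xi\cot\vartheta}{3t^{1/3}}\le-d\delta\omega^2+C_\delta t^{-2/3}.$$

So $F$ is a subsolution of (3.12) for large $t$, and it vanishes for $\xi\in\partial J$. Hence $v\ge\kappa F$. At the point $x=ct-(a_n-2\delta)t^{1/3}$, this reads

$$I(t,x)\ge\kappa_\delta\exp\big(-\nu(a(\delta)-a_n+2\delta)t^{1/3}\big).$$

There $t\ge\sigma(x)$, so Proposition 3.5(b) gives

$$\tau(x)\le t+C_\delta+\frac\nu\gamma\big(a(\delta)-a_n+2\delta\big)t^{1/3}.$$

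The rate $\gamma$ does not depend on $\delta$, and $a(\delta)\to a_n$ as $\delta\to0$ by the definition of $a_n$. This proves the upper bound in (2.2). ∎

**Proof of (2.3).** In both cases, $\tau-\sigma\ge\kappa x^{1/3}$. Let $s(x)=(\sigma(x)+\tau(x))/2$. The induction hypothesis gives $|G-P|\le Ce^{-\kappa x^{1/3}}$ for $t\ge s(x)$. Lemma 3.2(c), or (3.14) with $a$ close to $a_n$, gives $R(s(x),x)\le Ce^{-\kappa x^{1/3}}$. By (3.2),

$$|W-P(1-e^{-\lambda R})|\le Ce^{-\kappa x^{1/3}}\qquad\text{for }t\ge\tau(x).\tag{3.17}$$

In this region, $\kappa\le R\le Q+Ce^{-\kappa x}$. Hence $u=Q-R$ satisfies, for some $\gamma_1>0$,

$$u_t\le du_{xx}-\gamma_1u+Ce^{-\kappa x^{1/3}}.$$

Fix a large $x$ and $0<L\le x^{1/3}$. Choose $\rho>0$ with $\rho\,\mathrm{Lip}(\tau)\le1/2$. The rectangle $\tau(x)+L/2\le t\le\tau(x)+L$, $|x'-x|\le\rho L$ lies in the region. On it, with $k=\sqrt{\gamma_1/d}$, comparison yields

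$$u(t,x')\le Ce^{-\kappa x^{1/3}}+Qe^{-\gamma_1(t-\tau(x)-L/2)}+Q\,\frac{\cosh k(x'-x)}{\cosh k\rho L}.$$

Thus $Q-R(\tau(x)+L,x)\le C(e^{-\kappa L}+e^{-\kappa x^{1/3}})$. This extends to $L>x^{1/3}$ because $R$ is non-decreasing in time. Together with Lemma 3.2(b), it gives the estimate on $R$ in (2.3). The estimate on $S=G-W$ follows from (3.17) and $P(1-e^{-\lambda Q})=Q$. Part 1 is proved. ∎

### 3.4 Proof of Theorem 2.3 and Corollary 2.4

• *Proof of part 2.* Let $n=m$. By part 1, $p_{m-1}=P$. So Proposition 3.5 applies, and we may take $\bar c\in(c_{m-1},c_m)$ in (d). With $g(x)=\sigma(x)-x/\bar c$ and $g^*(y)=\max_{[x_0,y]}g$, we obtain

$$-C\le\tau-\sigma\le C+g^*-g.$$

If $m-1$ is free, $g$ is increasing and $\tau-\sigma=O(1)$. If $m-1$ is tied, $g$ is an increasing function plus $o(x^{1/3})$, so $\tau-\sigma=o(x^{1/3})$.

Let $Z=\{x\ge x_0:g(x)=g^*(x)\}$. The function $g^*$ is Lipschitz, locally constant outside $Z$, and grows linearly. Hence $Z$ has positive lower density. If $m-1$ is free, $Z$ is a half-line.

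On $Z$, $|\tau-\sigma|\le C$. For large $x\in Z$, Lemma 3.3 at ranks $m-1$ and $m$ then gives $G_t\ge\kappa$ and $R\ge\kappa$ for $t\in[\sigma(x),\sigma(x)+1]$. By (3.1),

$$\Delta(x)=e^{-\lambda R^\infty(x)}\int_0^\infty\big(e^{\lambda R(s,x)}-1\big)G_t(s,x)\,ds\ge\kappa.$$

Both strict inequalities of part 2 now follow from Lemma 3.2(b).

• *Proof of part 3.* The last two assertions follow from Lemma 3.2(a) and (b). By part 1, Proposition 3.5(c) and induction, each opinion $n\le N_\star$ spreads and has $p_n\ge\underline S_n$. This gives the bound on the mean of $R_n^\infty$.

Proposition 3.5(a) and Lemma 3.2(c) give $\tau_n\ge\tau_k-C\ge x/c_k-C$ for $1\le k\le n$. If $0<\bar c<\min_{k\le n}\underline c_k$, Proposition 3.5(d) gives $\tau_n\le x/\bar c+C$ by induction. ∎

• *Proof of Corollary 2.4.* Assume $m=\infty$. By (3.2),

$$R_ne^{-\lambda_{n+1}R_{n+1}}\le S_n\le R_n.$$

Properties (i) and (iv) follow from Lemma 3.2. In the region of (ii), $R_n\to S_n^\star$ by (2.3) and $R_{n+1}\to0$ by Lemma 3.2, so (ii) holds. Property (iii) follows from (2.2) and (2.3) at rank $n+1$.

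Conversely, assume that $m<\infty$ and that (iii) holds for $n=m-1$. Then $R_{m-1}^\infty-S_{m-1}^\infty\to S_m^\star$ as $x\to\infty$. By (3.6), $R_m^\infty\to S_m^\star$, which contradicts part 2. ∎

## 4 Optimal bounds on the maximal complexity

We now prove Theorem 2.5. The key point is that a very fast opinion keeps its pool of listeners near the threshold $1/\lambda_n$, and leaves this density behind.

Let $\sigma(x)=x/c_1+\frac3{4r_1}\ln x$. We say that $\mathcal P_k(q,\varepsilon)$ holds if $\sigma$ is an arrival time of opinion $k$ and there is $L$ such that

$$|R_k(t,x)-q|\le\varepsilon\qquad\text{for $x$ large and }t\ge\sigma(x)+L.$$

**Proposition 4.1 (Fast opinions).** Let $n\ge2$. Fix $\lambda=\lambda_n$, $d_n=1$ and the parameters of lower rank. Assume $\mathcal P_{n-1}(q,\varepsilon)$, with $0<\varepsilon<\min(1,q-1/\lambda)$. Then $\mathcal P_n(q-1/\lambda,C_0\varepsilon^{1/4})$ holds for all large $\mu=\mu_n$. The constant $C_0$ depends only on $\lambda$, $S_0^\star$ and $\|I_k^0\|_\infty$ for $k\le n$.

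**Proof.** For large $\mu$, Proposition 3.5(d) applies with some $\bar c>c_1$. Together with Proposition 3.5(a), it shows that $\sigma$ is an arrival time of opinion $n$.

Below, $C$ has the same dependence as $C_0$. By Lemma 3.1(a), $G,S,R\le C$, and $I\le C$ for $t\geq1/\mu$. We write $o(1)$ for a quantity whose upper limit in absolute value, as $x\to\infty$, tends to $0$ as $\mu\to\infty$. The function $G$ is independent of $\mu$ and Lipschitz. By parabolic estimates, $G_t=\mu_{n-1}I_{n-1}$ is uniformly continuous for $t\ge1$.

Put $U=\lambda S$, and take $\ell=M/\sqrt\mu$, with $M\geq1$ fixed in each step. For large $x$, Lemma 3.4 becomes

$$\frac{E_t+\bar cE_x}\mu\ge\langle U\rangle-1-\frac C{M^2}-\frac{\bar c^2}{4\mu},\tag{4.1}$$

$$\langle U\rangle\ge\lambda\langle G\rangle-C\langle R\rangle,\qquad\big|\langle U\rangle-\lambda\langle G-R-I\rangle\big|\le\frac C{M^2}.\tag{4.2}$$

Enlarge $L$ so that $\lambda G\le1/2$ for $t\le\sigma(x)-L$ and $x$ large. Let $\Sigma=\{|t-\sigma(x)|\le L+2\}$. By Lemma 3.3, $G_t\ge g_0>0$ on $\Sigma$ for large $x$. The sections $\Sigma_t$ of $\Sigma$ at fixed time have bounded length.

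• *Step 1. We have $R=o(1)$ wherever $\lambda G\le1+o(1)$.* Consider all sequences with $\mu_j\to\infty$, $x_j\to\infty$ and $\limsup\lambda G(t_j,x_j)\le1$. Let $\rho$ be the supremum of $\limsup R(t_j,x_j)$ over these sequences. This class is stable under $x_j\mapsto x_j+y/\sqrt{\mu_j}$. Since $R\le K*(G(1-e^{-\lambda R})+I^0)$, Fatou's lemma gives $\lambda\rho\le1-e^{-\lambda\rho}$. Hence $\rho=0$.

• *Step 2. We have $\mu^{-1}\ln I=o(1)$ on $\Sigma$.* Call a time $t$ *active* if $\int_{\Sigma_t}I(t,y)\,dy\ge\mu^{-2}$. Active times form a closed set, and we use two facts about them.

- (A) If $[t_1,t_2]\times[x-\ell,x+\ell]\subset\Sigma$ and no time in $(t_1,t_2)$ is active, then $\langle R\rangle(\cdot,x)$ increases by $O(\mu^{-1}\ell^{-1})=o(1)$ on $[t_1,t_2]$.
- (B) If $t$ is active, then $\mu^{-1}\ln I(t+h,y)\ge-h-o(1)$ by (3.4). This is uniform for $h$ in a compact subset of $(0,1]$ and $y$ at bounded distance from $\Sigma_t$.

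We first show that, for large $\mu$, there are arbitrarily large active times. Along the curve $t=\sigma(x)+L$, which has bounded speed, (4.1) and (4.2) give

$$\frac1\mu\frac{dE}{dt}\ge\lambda(q-\varepsilon)-1-C\langle R\rangle-\frac C{M^2}-o(1).$$

Take $M$ large. Since $E$ is bounded above, $\langle R\rangle(\sigma(x)+L,x)\ge\eta$ for arbitrarily large $x$, with $\eta>0$ independent of $\mu$. But $\langle R\rangle(\sigma(x)-L,x)=o(1)$ by Step 1, so (A) proves the claim.

Now fix a small $h>0$, take $M=1/h$, and let $t_1$ be a large active time. By continuity, there is $x_1$ with $|t_1-\sigma(x_1)|\le L$ and $\lambda G(t_1,x_1)=1$. Then

$$\lambda G(t,x_1)\ge1+\lambda g_0(t-t_1)\qquad\text{on }[t_1,t_1+h].$$

Integrate (4.1), with $\bar c=0$, over $[t_1+h^3,t_1+h]$. Using (B) at the lower endpoint and (4.2), we find

$$h^3+o(1)\ge\frac{\lambda g_0}2(h^2-h^6)-Ch\,\langle R\rangle(t_1+h,x_1)-Ch^3.$$

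For $h$ small, $\langle R\rangle(t_1+h,x_1)$ is therefore bounded below, uniformly for large $\mu$. On the other hand, $\langle R\rangle(t_1,x_1)=o(1)$ by Step 1. By (A), there is an active time in $(t_1,t_1+h)$.

Apply this to the last active time not exceeding $t-h$. It shows that $[t-2h,t-h]$ contains an active time for every large $t$. By (B), $\mu^{-1}\ln I\ge-2h-o(1)$ on $\Sigma$. As $h$ is arbitrary and $I\le C$, Step 2 is proved.

• *Step 3. A functional of Volterra type.* Take $M=\varepsilon^{-1/2}$, and let

$$\Phi=1+\ln U+\lambda(R-G).$$

From $S_t=G_t-\lambda SR_t$ we get

$$\Phi_t=\lambda G_t\Big(\frac1U-1\Big)\ge\lambda G_t(1-U).\tag{4.3}$$

Fix a large $x$. Let $t_0\in[\sigma(x)-L,\sigma(x)+L]$ satisfy $\lambda G(t_0,x)=1$, and let $T=\sigma(x)+L+1$. By Step 1 and (3.2), $\langle\Phi\rangle(t_0,x)=o(1)$. By (4.1) and Step 2, for every interval $J\subset[t_0,T]$,

$$\int_J(1-\langle U\rangle)\,dt\ge-C\varepsilon|J|-o(1).$$

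Since $G_t\geq0$ is uniformly continuous, we may approximate it on $[t_0,T]\times[x-\ell,x+\ell]$ by step functions of $t$. This yields

$$\int_{t_0}^T\langle G_t(1-U)\rangle\,dt\ge-C\varepsilon\int_{t_0}^TG_t(t,x)\,dt-o(1)\ge-C\varepsilon-o(1).$$

After time $T$, $G$ increases by at most $2\varepsilon$ on $[x-\ell,x+\ell]$, and $\Phi_t\ge-CG_t$. So (4.3) gives $\langle\Phi\rangle(t,x)\ge-C\varepsilon-o(1)$, uniformly for $t\ge T$. On the other hand, (4.2) gives

$$\langle\Phi\rangle\le-\langle U-1-\ln U\rangle-\lambda\langle I\rangle+C\varepsilon.$$

As $U\le C$, we have $(U-1)^2\le C(U-1-\ln U)$. For large $\mu$, large $x$ and $t\ge T$, we conclude that

$$\big\langle(U-1)^2+I\big\rangle\le C\varepsilon.$$

• *Step 4. Conclusion.* For $|y|\le\ell/2$, we have $K(-y)\le CM\ell^{-1}\psi(y/\ell)^2$. The remaining mass of $K$ is $e^{-M/2}$. Therefore

$$K*\big((U-1)^2+I\big)\le C(M\varepsilon+e^{-M/2})\le C\varepsilon^{1/2}.$$

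By (3.3), $R=K*(G-U/\lambda-I+I^0)$, and $K*G=G+o(1)$. The Cauchy–Schwarz inequality gives $|R-q+1/\lambda|\le C_0\varepsilon^{1/4}$ for $t\ge T$. ∎

**Proof of Theorem 2.5.** Since $S_n^\star\ge S_{n-1}^\star-1/\lambda_n$, we have $\underline S_n\ge S_n^\flat$ and $N_\star\ge N^\flat$. So assertion 1 follows from part 3 of Theorem 2.3. For assertion 2, choose the $d_n$ so that $(c_n)$ is decreasing, and apply part 1.

For assertion 3, let $N=N^\flat$. The hypothesis means that $\lambda_{N+1}S_N^\flat<1$. Choose $\varepsilon_N>0$ with $\lambda_{N+1}(S_N^\flat+\varepsilon_N)\le1$. For $k=N,\dots,2$, choose

$$0<\varepsilon_{k-1}<\min(1,S_k^\flat)\qquad\text{with}\qquad C_0\varepsilon_{k-1}^{1/4}\le\varepsilon_k.$$

This can be done before fixing the $\mu_k$, because $C_0$ does not depend on them.

Opinion $1$ is free, so $\mathcal P_1(S_1^\flat,\varepsilon_1)$ holds by Theorem 2.3. Take $d_k=1$, and choose $\mu_2,\dots,\mu_N$ successively, large enough for Proposition 4.1 to apply on both sides of the origin. We obtain $\mathcal P_N(S_N^\flat,\varepsilon_N)$, hence

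$$\lambda_{N+1}\limsup_{|x|\to\infty}R_N^\infty\le1.$$

By Lemma 3.2(a) and induction, every opinion $n>N$ is confined. ∎
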